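\documentclass[a4paper,10pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\usepackage[arrow,matrix,curve]{xy}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem*{Rmk}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\E}{\underline{E}}
\newcommand{\B}{\underline{B}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hG}{{\widehat{\Gamma}}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
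\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\title[Assembly and Index Theory beyond Discrete Groups]{Assembly and Index Theory for Locally Compact Groups and Discrete Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a torsion-free discrete group the Baum-Connes assembly map is known to be the Mishchenko-Fomenko index map on the $K$-homology of the classifying space. We extend this to all second countable locally compact groups and to all countable discrete quantum groups. In both cases we construct a noncommutative classifying space with a Mishchenko class, and we identify its non-equivariant $K$-homology with the domain of the assembly map. For quantum groups this computes the domain rationally from the fusion rules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Let $G$ be a second countable locally compact group. The Baum-Connes conjecture \cite{BCH} concerns the reduced version of the analytical assembly map
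\[\A\colon RK^G_*(\E G)\longrightarrow K_*(C^*G).\]
If $G$ is discrete and torsion-free, Land \cite{La} showed that this map can be described without equivariant $KK$-theory. Its domain is the $K$-homology of $BG$, and it is the pairing with the Mishchenko line bundle, that is, the index map of Mishchenko and Fomenko \cite{MF}. Here we remove both hypotheses on $G$. We construct a noncommutative cell complex $\B G$ with a Mishchenko class. We prove that its ordinary $K$-homology is the domain of $\A$, and that $\A$ is the resulting index map
\[\MF\colon RK_*(\B G)\longrightarrow K_*(C^*G).\]
We prove the same for every countable discrete quantum group, with or without torsion.

\medskip\noindent
Kaad and Proietti \cite{KP} gave a second proof of Land's theorem. Nishikawa and Proietti \cite{NP} noted that for a discrete group with cocompact $\E G$ torsion can be allowed, if $BG$ is replaced by $C_0(\E G)\rtimes G$. All these results rest on the dual Green-Julg isomorphism
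\[KK^G_*(C_0(X),\C)\cong KK_*(C_0(X)\rtimes G,\C),\]
which fails for non-discrete groups. For the circle acting on a point, the left side is countable and the right side is not. For $G=X=\R$ the left side lives in odd degree and the right side in even degree. Moreover no algebra $A\otimes C^*\R$ contains a non-zero projection, so $\R$ has no Mishchenko bundle. We repair these three failures, in this order, by imposing a support condition on the spectrum of the crossed product, by twisting with the Clifford algebra of the orbits, and by equipping the Mishchenko module with a Dirac operator along the orbits. Clifford algebras and Dirac operators along orbits are used by Kasparov in \cite{Ka2}. The idea of giving the identification of the domains by a bivariant class comes from \cite{KP}. For almost connected groups our theorem reduces to the known description of assembly as Dirac induction \cite{BCH}.

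\medskip\noindent
For a discrete quantum group the difficulty is that there is no space $\E G$ to start from. Goswami and Kuku \cite{GK} proposed a definition of assembly in the style of Kasparov, but the map now in use is defined by localizing the Kasparov category as in \cite{MN}. It is due to Meyer \cite{Me} in the torsion-free case and to Arano and Skalski \cite{ArS} in general; see also \cite{DMN}. We are not aware of an earlier description of its domain as the $K$-homology of a classifying space. We obtain one from a bar construction, and show that the map is given by Kasparov's formula for all coefficients. Noncommutative complexes of a different kind were used for discrete groups by Cuntz \cite{Cu}. Quantum groups which are neither discrete nor classical are not treated here.

\medskip\noindent
Section 2 reviews the two assembly maps and computes the contribution of a single orbit. In section 3 we construct the classifying spaces and their index maps. Section 4 contains the comparison theorem and, as an application, the rational computation of the domain for quantum groups.

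\section{The Kasparov and Meyer-Nest Approaches to Assembly}
\noindent
Apart from multiplier algebras, all $C^*$-algebras are separable. Kasparov products are written from left to right, and $\tau_C$ denotes the exterior product with $C$. We use the long exact sequences of $KK$-theory for extensions with a completely positive contractive section which respects gradings and actions \cite{Sk,BS}.

\begin{Def}
Let $X$ be a proper and cocompact $G$-space, $p_X\in C_0(X)\rtimes G$ the projection defined by a cut-off function, and $j^G$ the descent homomorphism of \cite[3.11]{Ka1}. The \emph{analytical assembly map} $\A$ is the colimit over $X\subset \E G$ of the maps
\[KK^G_*(C_0(X),\C)\to K_*(C^*G),\qquad y\mapsto [p_X]\otimes j^G(y).\]
Composing with $K_*(C^*G)\to K_*(C^*_rG)$ gives the reduced version.
\end{Def}

We need some structure theory, for which we refer to \cite{MZ,Ab,BCH}. An almost connected group $U$ has arbitrarily small compact normal subgroups with Lie quotient, and it has a maximal compact subgroup $K$. The map $U\to U/K$ has a continuous section. The space $U/K$ is a universal proper $U$-space and a smooth manifold, $K$-equivariantly diffeomorphic to its tangent space $\p$ at the base point. An open subgroup $U'\subset U$ acts transitively on $U/K$, and $K\cap U'$ is maximal compact in $U'$.

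A subgroup $K\subset G$ is called \emph{large} if it is maximal compact in an open almost connected subgroup. Then $G/K$ is a smooth manifold, whose components are the orbits of the identity component $G_0$. The following model of $\E G$ is in the spirit of \cite{LM}. We write $\partial_k\colon\Delta^{n-1}\to\Delta^n$ for the face inclusions.

\begin{Lemma}\label{model}
There are a semi-simplicial set, a large subgroup $K_\sigma$ for each of its simplices, and a $G$-space $E=\coprod_\sigma (G/K_\sigma\times\Delta^{\dim\sigma})/\!\sim$ with the following properties.
\begin{enumerate}
\item The identifications have the form $(gK_\sigma,\partial_kt)\sim(g\,a(t)K_{d_k\sigma},t)$, with continuous maps $a=a_{\sigma,k}\colon\Delta^{\dim\sigma-1}\to G$. For each $t$ this is a finite covering $G/K_\sigma\to G/K_{d_k\sigma}$ which is a diffeomorphism on every component. These coverings satisfy the simplicial identities.
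\item $RK^G_*(\E G)=\colim_X KK^G_*(C_0(X),\C)$, where $X$ runs over the finite $G$-subcomplexes of $E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose an open almost connected subgroup $U$, and let $Y$ be the barycentric subdivision of the full simplex on the set $G/U$. The stabilizer $U_\sigma$ of a simplex is open and almost connected and fixes $\sigma$ pointwise. Our semi-simplicial set is $Y/G$. Choose a simplex $\sigma$ in each orbit and a maximal compact subgroup $K_\sigma\subset U_\sigma$.

We construct $E$ with $E/G_0=Y$ by induction over the skeleta, so that $E|_\sigma\cong U_\sigma/K_\sigma\times\sigma$ as $U_\sigma$-spaces over $\sigma$. If $E|_{\partial\sigma}$ is already defined, it is a proper cocompact $U_\sigma$-space and therefore maps equivariantly to $U_\sigma/K_\sigma$. Each fibre of $E|_{\partial\sigma}\to\partial\sigma$ is a single $U_\sigma$-orbit with maximal compact stabilizers, so it is mapped bijectively. Hence $E|_{\partial\sigma}\to U_\sigma/K_\sigma\times\partial\sigma$ is a proper continuous bijection, and so a homeomorphism. We use its inverse to attach $G/K_\sigma\times\sigma$. On a face the attaching map is a continuous family of $G$-maps $G/K_\sigma\to G/K_{d_k\sigma}$ which are bijective on components and cover the finite-to-one map $G/U_\sigma\to G/U_{d_k\sigma}$. Lifting the image of the base point to $G$ gives $a$. This proves (1).

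Let $W$ be a proper cocompact $G$-space. Integrating a cut-off function over the cosets of $U$ gives a $G$-map from $W$ to a finite $G$-subcomplex of $Y$, and any two such maps are linearly homotopic in a larger one. The maps $G/K_\sigma\times\E G\to G/U_\sigma\times\E G$ are $G$-homotopy equivalences, because $U_\sigma/K_\sigma\times \E G$ and $\E G$ are both universal for $U_\sigma$. By the gluing lemma so is $X\times\E G\to X/G_0\times\E G$. Therefore $[W,X]_G=[W,X/G_0]_G$, and the colimit of these sets over $X$ is a point. This implies (2).
\end{proof}

Let $K$ be large and give $G/K$ an invariant Riemannian metric. The graded algebra $\Cl(\p)\rtimes K$ is the direct sum of its minimal graded ideals $Q$. These are finite-dimensional, and we call them the \emph{blocks} of $K$. The bundle $G\times_KQ$ is a Clifford module over $G/K$. It is smooth, since the stabilizer of a component acts on it, over that component, through a Lie group. Let $H_Q$ be the graded Hilbert $Q$-module of its $L^2$-sections. By Green's imprimitivity theorem
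\begin{equation}\label{green}
C_0\bigl(G/K,\Cl(T(G/K))\bigr)\rtimes G\cong\bigoplus_Q\K(H_Q).
\end{equation}
Let $\Psi_Q$ be the norm closure of the $Q$-linear classical pseudodifferential operators of order zero on $H_Q$ with compactly supported kernel. The principal symbol gives an extension
\[0\to\K(H_Q)\to\Psi_Q\to C_0\bigl(S^*(G/K),\End_Q(G\times_KQ)\bigr)\to0 .\]
We use the invariance of this calculus in families \cite[section 1]{AtS}: conjugation by a family of diffeomorphisms and bundle isomorphisms which is continuous in the $C^\infty$-topology preserves norm continuous families of such operators, and it acts on symbols in the obvious way. In particular $G$ acts continuously on $\Psi_Q$.

Clifford multiplication by unit covectors is an invariant odd self-adjoint unitary multiplier of the symbol algebra, the \emph{Clifford symbol}. Any odd self-adjoint lift to a multiplier of $\Psi_Q$ defines the Dirac class $\partial_Q\in KK^G(C_0(G/K),Q)$, where $G$ acts trivially on the algebra $Q$. The next lemma is essentially due to Kasparov.

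\begin{Lemma}\label{orbit}
The products with the classes $\partial_Q$ define an isomorphism
\[\bigoplus_Q KK_*(Q,\C)\longrightarrow KK^G_*(C_0(G/K),\C).\]
\end{Lemma}
\begin{proof}
Let $K$ be maximal compact in the open almost connected subgroup $U$. There are isomorphisms
\[KK^G_*(C_0(G/K),\C)\cong KK^U_*(C_0(U/K),\C)\cong KK^K_*(C_0(\p),\C)\cong KK^K_*(\Cl(\p),\C).\]
The first is compression to an open subgroup \cite[Proposition 5.14]{CE}. The second is restriction, which is bijective on the part cut out by the $\gamma$-element of $U$; here this is everything, since $U/K$ is proper \cite[5.7]{Ka1}. The third is Bott periodicity, whose inverse is the product with the Dirac class in $KK^K(C_0(\p),\Cl(\p))$. Over $U/K\cong\p$ the Clifford module $G\times_KQ$ is $K$-equivariantly trivial. So $\partial_Q$ corresponds to $Q$, viewed as a $K$-equivariant $\Cl(\p)$-$Q$-bimodule.

In a cycle for $KK^K_*(\Cl(\p),\C)$ we may assume that $\Cl(\p)$ acts unitally. Average the operator $F$, with signs, over the finite group generated by an orthonormal basis of $\p$, and then over $K$. After this compact perturbation $F$ graded commutes with $\Cl(\p)\rtimes K$, so the cycle is a direct sum of cycles for the blocks $Q$. As $F^2-1$ is compact, $F$ is invertible on the sum of almost all of them, and that part represents zero. The same applies to homotopies, which proves the lemma.
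\end{proof}

Now let $\Gamma$ be a countable discrete quantum group with compact dual $\hG$. We write $\C\Gamma$ for the Hopf $*$-algebra of matrix coefficients of $\hG$, with counit $\varepsilon$ and completions $C^*\Gamma$ and $C^*_r\Gamma$. A \emph{$\hG$-algebra} is a $C^*$-algebra $B$ with an injective continuous coaction $\delta\colon B\to B\otimes C^*_r\Gamma$. Its \emph{core} is the dense subalgebra spanned by the finite-dimensional subcomodules, and $B_{\max}$ is the enveloping $C^*$-algebra of the core.

By Baaj-Skandalis duality the reduced crossed product is an equivalence of triangulated categories $KK^\Gamma\to KK^{\hG}$, and we work in the latter. The trivial coefficient algebra becomes $C^*_r\Gamma$. Reduced descent becomes the forgetful functor, and full descent becomes $B\mapsto B_{\max}$. Both are triangulated functors to $KK$ and preserve countable direct sums. See \cite{BS,Ve,NV,DC} for these facts.

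Let $\T$ be a set of representatives, including $\C$, for the finite-dimensional ergodic $\hG$-algebras up to equivariant Morita equivalence. One calls $\Gamma$ \emph{torsion-free} if $\T=\{\C\}$. Let $\mathcal P\subset KK^{\hG}$ be the localizing subcategory generated by the algebras $C\otimes T$, where $T\in\T$ and $C$ has trivial coaction. By \cite{Me,ArS} every $B$ has an \emph{approximation}. This is a morphism $P\to B$ with $P\in\mathcal P$ which induces isomorphisms on $KK^{\hG}_*(P',-)$ for all $P'\in\mathcal P$.

\begin{Def}
The full and reduced \emph{assembly maps} of $\Gamma$ at $B$ are the maps
\[\mu\colon K_*(P_{\max})\to K_*(B_{\max})\qquad\text{and}\qquad \mu_r\colon K_*(P)\to K_*(B)\]
induced by an approximation.
\end{Def}

Let $T$ and $T'$ be finite-dimensional $\hG$-algebras. A \emph{correspondence} from $T$ to $T'$ is a finite-dimensional equivariant Hilbert $T'$-module with a unital equivariant representation of $T$. Correspondences and equivariant bimodule maps form a semisimple category, and $R(T,T')$ denotes its Grothendieck group. We write interior tensor products by juxtaposition. For any $\hG$-algebra $A$ put
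\[J\colon KK_*(A,\C)\to KK^{\hG}_*(A,C^*_r\Gamma),\qquad J(x)=\delta^*\tau_{C^*_r\Gamma}(x),\]
where $A\otimes C^*_r\Gamma$ carries the coaction of the second factor only. Parts (1) and (2) of the following analogue of Lemma \ref{orbit} are a form of the Green-Julg theorem of \cite{ArS}.

\begin{Lemma}\label{qorbit}
Let $T$ and $T'$ be finite-dimensional $\hG$-algebras.
\begin{enumerate}
\item The functor $KK^{\hG}_*(T,-)$ preserves countable direct sums.
\item The canonical map $R(T,T')\otimes K_*(C)\to KK^{\hG}_*(T,C\otimes T')$ is bijective for every $C^*$-algebra $C$.
\item The map $J$ is bijective for $A=T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In a cycle $(\e,\pi,F)$ we may assume that $\pi$ is unital and, after averaging with the Haar state, that $F$ is invariant. Choose a faithful invariant state on $T$ and an orthonormal basis $(t_i)$ for it. Then $\sum tt_i\otimes t_i^*=\sum t_i\otimes t_i^*t$ for $t\in T$, and $\delta(t_j)=\sum t_i\otimes w_{ij}$ with a unitary matrix $w$. Hence $z=\sum t_it_i^*$ is central, invariant and invertible, and $z^{-1}\sum t_iFt_i^*$ is an invariant compact perturbation of $F$ which commutes with $T$. This procedure applies to homotopies and does not change an operator which already has both properties. So we need only consider such operators.

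A cycle over $\bigoplus B_j$ is then a sum of cycles with $\|F_j^2-1\|\to0$. The operator is invertible on the sum of almost all of them, which gives (1).

For (2) let $\e$ be a module over $C\otimes T'$. For an irreducible correspondence $x$, the equivariant bimodule maps $x\to\e$ form a Hilbert $C$-module $\e_x$, and $\bigoplus_x\e_x\otimes x\to\e$ is isometric, both by Schur's lemma. This map is onto, since a finite-dimensional subcomodule $V\subset\e$ lies in the image of the correspondence $T\otimes V\otimes T'$. Thus $F=\bigoplus F_x\otimes1$, where the $F_x^2-1$ are compact and tend to zero. The same holds for homotopies, and (2) follows.

For (3) let $\e$ be an equivariant module over $C\otimes C^*_r\Gamma$, and let $\e_0$ be the Hilbert $C$-module of invariant vectors. The fundamental theorem of Hopf modules, applied to the core of $\e$, gives $\e=\e_0\otimes C^*_r\Gamma$. An invariant operator has the form $F_0\otimes1$. An equivariant $\pi$ takes values in the algebraic tensor product of the adjointable operators on $\e_0$ with $\C\Gamma$, and it equals $(\pi_0\otimes\id)\delta$ for the representation $\pi_0=(\id\otimes\varepsilon)\pi$. So $J$ is a bijection on the cycles under consideration. Taking for $C$ the algebras $\C$ and $C_0(\R)$ and their tensor products with $C[0,1]$ proves (3).
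\end{proof}

\section{Classifying Spaces and the Mishchenko-Fomenko Index}
\noindent
Both of our classifying spaces are of the following kind, a variant of the noncommutative $CW$-complexes of \cite{ELP}.

\begin{Def}\label{complex}
A \emph{complex} $\mathcal B$ consists of sets of $n$-cells for $n\ge0$ and a possibly graded $C^*$-algebra $M_c$ for each cell $c$. For $n\geq1$ every $n$-cell has a finite set $\partial c$ of $(n-1)$-cells and pointwise continuous families of homomorphisms
\[\iota_{c,k}(t)\colon\bigoplus_{c'\in\partial c}M_{c'}\to M_c,\qquad 0\le k\le n,\quad t\in\Delta^{n-1}.\]
At each point of a face of codimension two of $\Delta^n$ the two composites of such maps are required to agree. A \emph{finite subcomplex} is a finite set $S$ of cells closed under $\partial$. Its algebra $A_S$ consists of the families $f_c\in C(\Delta^{\dim c},M_c)$, $c\in S$, which satisfy the \emph{face conditions}
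\[f_c(\partial_kt)=\iota_{c,k}(t)\bigl((f_{c'}(t))_{c'\in\partial c}\bigr).\]
We put $RK_*(\mathcal B)=\colim_S KK_*(A_S,\C)$.
\end{Def}

A function on $\partial\Delta^n$ can be extended radially to $\Delta^n$, linearly on rays and with value zero at the barycentre. Hence the restriction maps $A_{S'}\to A_S$ are onto, and the skeleta $S^n$ give extensions
\begin{equation}\label{skeleta}
0\to\bigoplus_{c\in S,\ \dim c=n}C_0(\mathring\Delta^n,M_c)\to A_{S^n}\to A_{S^{n-1}}\to0
\end{equation}
with completely positive contractive sections.

\begin{Def}\label{MF}
Let $N$ be a $C^*$-algebra, and let $\ML_S\in KK(\C,A_S\otimes N)$ be classes which are compatible with restriction. Their \emph{Mishchenko-Fomenko index map} is
\[\MF\colon RK_*(\mathcal B)\to K_*(N),\qquad \MF(x)=\ML_S\otimes\tau_N(x)\quad\text{for }x\in KK_*(A_S,\C).\]
\end{Def}

All our algebras $A_S$ are of type I, so the tensor product is unambiguous.

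We begin with the locally compact group $G$ and the space $E$ of Lemma \ref{model}. On each $G/K_\sigma$ choose invariant Riemannian metrics, depending continuously on $t\in\Delta^{\dim\sigma}$, such that all attaching maps are local isometries. This is possible by induction, since invariant metrics form a convex set. We use the positive square root to identify the inner product on $\p_\sigma$ at $t$ with the one at the barycentre. Then the blocks of $K_\sigma$ and the modules $H_Q$ do not depend on $t$, while the Clifford symbol $s_t$ depends continuously on $t$.

\begin{Def}
The $n$-cells of the complex $\B G$ are the pairs $c=(\sigma,Q)$ of an $n$-simplex and a block of $K_\sigma$, and $M_c=\K(H_Q)$. The maps $\iota_{c,k}(t)$ are induced, through \eqref{green}, by pulling back sections of the Clifford bundle along the attaching maps.
\end{Def}

Let us make this explicit, writing $K=K_\sigma$ and $K'=K_{d_k\sigma}$. The direct image of $G\times_KQ$ under the finite covering $G/K\to G/K'$ at $t$ is a homogeneous Clifford module $G\times_{K'}W_t$. Here $W_t$ is a finite-dimensional Hilbert $Q$-module with a representation of $\Cl(\p')\rtimes K'$ which depends continuously on $t$. The two bundles have the same sections, so
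\begin{equation}\label{direct}
H_Q\cong\bigoplus_{Q'}H_{Q'}\otimes_{Q'}Q'W_t,\qquad\text{and}\qquad \iota_{c,k}(t)(b)=b\otimes1 .
\end{equation}
The blocks $Q'$ with $Q'W_t\neq0$ are finite in number and independent of $t$. The corresponding cells, for all $k$, make up $\partial c$. So $\B G$ is a complex.

The maps $\iota_{c,k}(t)$ are non-degenerate, so the face conditions make sense for multipliers. Let $X\subset E$ be a finite $G$-subcomplex. We say that $S$ \emph{lies over} $X$ if all its simplices belong to $X$. In that case $C_0(X)$ acts on the modules $H_Q$ by multiplication and $G$ acts by translation. Both actions satisfy the face conditions and define a covariant pair
\[\kappa\colon C_0(X)\to M(A_S),\qquad u\colon G\to M(A_S).\]

\begin{Prop}\label{dirac}
There are odd self-adjoint multipliers $D_c$ of $C(\Delta^n,\Psi_Q)$ with symbol $s$, one for each $n$-cell $c=(\sigma,Q)$ and each $n$, which satisfy the face conditions. If $S$ lies over $X$, they define a class
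\[Z_S=[A_S,\kappa,u,D]\in KK^G(C_0(X),A_S),\]
where $G$ acts trivially on the coefficient algebra $A_S$. This class does not depend on the choice of $D$ and is compatible with enlarging $S$ and $X$.
\end{Prop}
\begin{proof}
We use induction on $n$. The face conditions prescribe a bounded family $D(t)$ for $t\in\partial\Delta^n$. We claim that it is a multiplier of $C(\partial\Delta^n,\Psi_Q)$ with symbol $s$.

It suffices to consider one face. The $W_t$ in \eqref{direct} form a continuous family of representations of a finite-dimensional algebra over a simplex, so we may identify them with a single $W$. On $G\times_{K'}W$ the family $D(t)=\bigoplus D_{c'}(t)\otimes1$ is a multiplier of the norm continuous families of pseudodifferential operators, and it has the Clifford symbol. Let $f$ and $f'$ be compactly supported functions on one component of $G/K$ with $ff'=f$. They act on $G\times_{K'}W$ as continuous families of compactly supported bundle endomorphisms which commute with Clifford multiplication. So $fD(t)(1-f')$ has symbol zero and is a norm continuous family of compact operators.

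The operator $fD(t)f'$ acts on the summand of $G\times_{K'}W$ which belongs to the chosen component. It is carried to $G/K$ by a diffeomorphism and a bundle isomorphism. These come from right translation by $a(t)$ and can be computed in a Lie group, so they are continuous in $t$ for the $C^\infty$-topology. Hence $fD(t)f'$ is a norm continuous family in $\Psi_Q$. Its symbol is $fs_t$, because the covering is a local isometry. Sums of such functions $f$ give an approximate unit of $\Psi_Q$, and the claim follows.

By the noncommutative Tietze theorem, $s$ lifts to an odd self-adjoint multiplier $D^0$ of $C(\Delta^n,\Psi_Q)$. We let $D_c$ be the sum of $D^0$ and the radial extension of $D-D^0|_{\partial\Delta^n}$. This completes the induction.

The $D_c$ with $c\in S$ form a multiplier $D$ of $A_S$. For $f\in C_0(X)$ and $g\in G$ consider
\[\kappa(f)(D^2-1),\qquad[\kappa(f),D],\qquad\kappa(f)(u_gDu_g^*-D).\]
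On each cell these lie in $C(\Delta^n,\Psi_Q)$ and have symbol zero. They also satisfy the face conditions, so they belong to $A_S$. The map $g\mapsto u_g\kappa(f)Du_g^*$ is norm continuous since $G$ acts continuously on $\Psi_Q$. So we have a cycle. For another choice $D'$ we get $\kappa(f)(D-D')\in A_S$ in the same way. The compatibility holds because $D$ was chosen on all cells at once.
\end{proof}

\begin{Def}\label{mish}
Let $\delta\colon C_0(X)\rtimes G\to M(A_S\otimes C^*G)$ be the integrated form of $\kappa\otimes1$ and $g\mapsto u_g\otimes g$, and put $q=\delta(p_X)$. The \emph{Mishchenko class} of $G$ is given by
\[\ML_S=\bigl[\,q(A_S\otimes C^*G),\ q(D\otimes1)q\,\bigr]\in KK(\C,A_S\otimes C^*G).\]
\end{Def}

Since $G$ acts trivially on the coefficient algebra, the descent of $Z_S$ is by definition the cycle $(A_S\otimes C^*G,\delta,D\otimes1)$. So the above is a cycle, and
\begin{equation}\label{LZ}
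\ML_S=[p_X]\otimes j^G(Z_S).
\end{equation}
In particular the classes $\ML_S$ are compatible and define $\MF\colon RK_*(\B G)\to K_*(C^*G)$.

\begin{ex}
If $G$ is almost connected we may take $E=G/K$. Then $\B G$ has only $0$-cells and $\MF$ is Dirac induction.

If $G_0$ is compact, for instance if $G$ is a $p$-adic group, the orbits are discrete and we may take $D=0$. Then $q\in A_S\otimes C^*G$, so $\ML$ is a bundle of finitely generated projective modules. The cells over $\sigma$ are the irreducible representations of $K_\sigma$, and faces are given by induction, as in the chamber homology of \cite{BCH}.

If $G$ is discrete and $S$ consists of all cells over $X$, then $A_S=C_0(X)\rtimes G$. If $G$ is also torsion-free, this is the algebra of compact operators on the field of Hilbert spaces $\ell^2(Gx)$ over $X/G$. On this field tensored with $C^*G$ we have, for the cut-off function $\psi$,
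\[(q\eta)(x)=\sqrt{\psi(x)}\,\sum_g\sqrt{\psi(g^{-1}x)}\;g\,\eta(g^{-1}x).\]
So $\xi\mapsto\sqrt\psi\,\xi$ identifies the equivariant functions $\xi\colon X\to C^*G$ with the range of $q$. Thus $\ML$ is the Mishchenko line bundle $X\times_GC^*G$, and $\MF$ is the index map of \cite{La}.
\end{ex}

We turn to the quantum group $\Gamma$. Choose matrix units $e^a_{ij}$ for each $T\in\T$, where $a$ labels the simple summands, and let $\Tr$ be the trace with $\Tr e^a_{ii}=1$. Let $m$ be a finite-dimensional Hilbert $T$-module without coaction. Write $|m|$ for the Hilbert space $m$ with inner product $\Tr\langle\,\cdot\,,\cdot\,\rangle$ and trivial coaction. Then $\widetilde m=|m|\otimes T$ is an equivariant Hilbert $T$-module, and
\[v_m\colon m\to\widetilde m,\qquad v_m(\xi)=\sum_{a,j}\xi e^a_{j1}\otimes e^a_{1j},\]
is a $T$-linear isometry which is natural in $m$.

An \emph{$n$-string} is a tuple $\sigma=(m,x_1,\dots,x_n)$. Here $T_0,\dots,T_n\in\T$, $m$ is a finite-dimensional Hilbert $T_0$-module without coaction, and $x_k$ is a correspondence from $T_{k-1}$ to $T_k$. A morphism of strings is a tuple of morphisms, and a string is irreducible if all its entries are. The faces are those of the bar construction:
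\[d_0\sigma=(mx_1,x_2,\dots,x_n),\quad d_k\sigma=(m,\dots,x_kx_{k+1},\dots,x_n),\quad d_n\sigma=(m,x_1,\dots,x_{n-1}),\]
where $0<k<n$. Put $m_k=mx_1\cdots x_k$, a Hilbert $T_k$-module without coaction. We define an equivariant Hilbert $T_n$-module and a finite-dimensional $\hG$-algebra by
\[E_\sigma=\bigoplus_{k=0}^n\widetilde{m_k}\,x_{k+1}\cdots x_n,\qquad M_\sigma=\End_{T_n}(E_\sigma).\]
Omitting the $k$-th summand leaves $E_{d_k\sigma}$ if $k<n$, and $E_{d_n\sigma}\,x_n$ if $k=n$.

The assignment $\sigma\mapsto E_\sigma$ is a $*$-functor to equivariant modules and is additive in each entry. By semisimplicity, a family of elements $b_\sigma\in M_\sigma$ which is natural in $\sigma$ is the same as an arbitrary choice of $b_\sigma$ on representatives of the irreducible strings. For a natural family $b$ on $(n-1)$-strings we define natural families on $n$-strings by
\[(\iota_kb)_\sigma=b_{d_k\sigma}\oplus0\quad(k<n),\qquad(\iota_nb)_\sigma=(b_{d_n\sigma}\otimes1_{x_n})\oplus0,\]
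where the zero stands on the omitted summand. These are equivariant homomorphisms.

\begin{Def}
The $n$-cells of the complex $\B\Gamma$ are the isomorphism classes of irreducible $n$-strings $\sigma$, with the algebras $M_\sigma$. The set $\partial\sigma$ consists of the irreducible constituents of the strings $d_k\sigma$, and the face maps are the $\iota_k$, independent of $t$.
\end{Def}

To check Definition \ref{complex}, consider a composite of face maps which retains the indices in $I\subset\{0,\dots,n\}$, and let $\sigma_I$ be the corresponding face. It sends $b$ to the operator which is $b_{\sigma_I}\otimes1$ on the summands indexed by $I$ and zero on the others. The order of the face maps only changes $\sigma_I$ by associativity isomorphisms, and natural families commute with these.

Each $A_S$ is a $\hG$-algebra, and the extensions \eqref{skeleta} and their sections are equivariant. The coaction $\delta$ takes values in the algebraic tensor product $A_S\otimes\C\Gamma$, so $(A_S)_{\max}=A_S$.

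The maps $v_k=v_{m_k}\otimes1\colon m_n\to E_\sigma$, $0\le k\le n$, are isometries with orthogonal ranges. In barycentric coordinates
\[p_\sigma(t)=\sum_{k,l}\sqrt{t_kt_l}\;v_kv_l^*\]
is therefore a projection in $M_\sigma$. It is natural in $\sigma$, and setting $t_k=0$ shows that it satisfies the face conditions. We obtain compatible projections $p_S\in A_S$, which take the place of the projections $p_X$.

\begin{Def}
The \emph{Mishchenko class} of $\Gamma$ is given by $\ML_S=[\delta(p_S)]\in K_0(A_S\otimes C^*\Gamma)$. It defines $\MF\colon RK_*(\B\Gamma)\to K_*(C^*\Gamma)$.
\end{Def}

\begin{ex}
Let $\Gamma$ be torsion-free. An $n$-cell is a tuple $(x_1,\dots,x_n)$ of irreducible representations of $\hG$. The projection $p_S$ is full, and its corner belongs to the complex with the algebras $\End(x_1\otimes\dots\otimes x_n)$. These are the simple summands of $c_0(\Gamma)^{\otimes n}$, and the face maps are $b\mapsto1\otimes b$, the comultiplications, and $b\mapsto b\otimes1$. So $\B\Gamma$ is Morita equivalent to the nerve of $\Gamma$. There $\ML$ is free of rank one on each cell. It is glued along the last face by the inverse of the unitary corepresentation $x_n$, and along the other faces by the identity. For a group this is again the Mishchenko line bundle on $B\Gamma$.
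\end{ex}

\section{The Comparison Theorem}
\noindent
We can now compare the assembly maps of section 2 with the index maps of section 3.

\begin{Thm}
Let $G$ be a second countable locally compact group. Let $\Gamma$ be a countable discrete quantum group and $P\to C^*_r\Gamma$ an approximation. Then there are isomorphisms which make the diagrams
\[\xymatrix{RK_*(\B G)\ar[r]^-{\MF}\ar[d]_\cong&K_*(C^*G)\\RK^G_*(\E G)\ar@/_1pc/[ur]_-{\A}&}
\qquad\qquad
\xymatrix{RK_*(\B\Gamma)\ar[r]^-{\MF}\ar[d]_\cong&K_*(C^*\Gamma)\\K_*(P_{\max})\ar@/_1pc/[ur]_-{\mu}&}\]
commute. The same holds for the reduced assembly maps and the reduced Mishchenko classes.
\end{Thm}

We treat $G$ first. For $S$ lying over $X$ and $x\in KK_*(A_S,\C)$ put
\[J(x)=Z_S\otimes x\in KK^G_*(C_0(X),\C),\]
where $x$ is given the trivial action. For discrete groups this is the inverse of the dual Green-Julg isomorphism, in the form of \cite{KP}. So the next proposition is a dual Green-Julg theorem for all locally compact groups.

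\begin{Prop}\label{GJ}
For every finite $G$-subcomplex $X\subset E$ the map
\[J\colon\colim_{S\text{ over }X}KK_*(A_S,\C)\longrightarrow KK^G_*(C_0(X),\C)\]
is an isomorphism. Hence so is $J\colon RK_*(\B G)\to RK^G_*(\E G)$.
\end{Prop}
\begin{proof}
We use induction on the dimension $n$ of $X/G$. Let $X'\subset X$ be the part over the $(n-1)$-skeleton. Radial extension is an equivariant completely positive section of
\begin{equation}\label{spaces}
0\to\bigoplus_{\dim\sigma=n}C_0(\mathring\Delta^n\times G/K_\sigma)\to C_0(X)\to C_0(X')\to0 .
\end{equation}
Both $C_0(X)$ and $A_S$ are $C(X/G)$-algebras, and the cycle $Z_S$ is $C(X/G)$-linear. We may therefore tensor it over $C(X/G)$ with any commutative $C(X/G)$-algebra, and the resulting classes are natural in that algebra. Apply this to the restriction $C(X/G)\to C(X'/G)$, to its kernel, to its mapping cone and to the suspension of its target. Since boundary maps are defined through the mapping cone, we obtain a morphism from the long exact sequence of \eqref{skeleta} to that of \eqref{spaces}. Now pass to the colimit over $S$, which preserves exactness.

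On the quotients the morphism is given by the classes $Z_{S^{n-1}}$, so it is an isomorphism by induction. On the ideals we apply the Morita equivalences $H_Q$. The component for the cell $c=(\sigma,Q)$ becomes the module $C_0(\mathring\Delta^n,H_Q)$ with the operator $D_c(t)$. Here the representations of $C_0(G/K_\sigma)$ and $G$ on $H_Q$ do not depend on $t$. Contracting the parameter of $D_c$ linearly to the barycentre is therefore a homotopy of cycles, and it ends at $\tau_{C_0(\mathring\Delta^n)}(\partial_Q)$. Every cell over $X$ belongs to some $S$ over $X$. So in the colimit the morphism on the ideals is, up to a shift of degree, the sum over the $n$-simplices $\sigma$ of the isomorphisms of Lemma \ref{orbit}.

The five lemma proves the first assertion, and Lemma \ref{model} gives the second.
\end{proof}

Descent is compatible with Kasparov products, and $j^G(x)=\tau_{C^*G}(x)$ for a class $x$ with trivial action. So \eqref{LZ} gives
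\[\A(J(x))=[p_X]\otimes j^G(Z_S)\otimes j^G(x)=\ML_S\otimes\tau_{C^*G}(x)=\MF(x).\]
Composing with $C^*G\to C^*_rG$ gives the reduced statement. This proves the theorem for $G$.

\medskip
For $\Gamma$ we first need a Kasparov picture of the assembly map. For a $\hG$-algebra $B$ put
\[H_*(B)=\colim_SKK^{\hG}_*(A_S,B),\qquad \A\colon H_*(B)\to K_*(B_{\max}),\quad \A(y)=[p_S]\otimes y_{\max},\]
and define $\A_r\colon H_*(B)\to K_*(B)$ in the same way with the forgetful functor. Under Baaj-Skandalis duality this is descent followed by the product with a cut-off projection, with the $\Gamma$-algebras $A_S\rtimes\hG$ in the role of the algebras $C_0(X)$.

\begin{Prop}\label{kasparov}
For every approximation $P\to B$ the maps
\[H_*(P)\to H_*(B),\qquad \A\colon H_*(P)\to K_*(P_{\max}),\qquad \A_r\colon H_*(P)\to K_*(P)\]
are isomorphisms. They identify $\mu$ and $\mu_r$ with the maps $\A$ and $\A_r$ on $H_*(B)$.
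\end{Prop}
\begin{proof}
In the colimit over $S$, the extensions \eqref{skeleta} give a spectral sequence which is natural in $B$ and converges to $H_*(B)$. As for the cellular chain complex of a semi-simplicial set, it has
\[E^1_{n,*}=\bigoplus_{\dim\sigma=n}KK^{\hG}_*(M_\sigma,B),\qquad d^1=\sum_k(-1)^k\iota_k^* .\]
An algebra $T\in\T$ has no non-trivial invariant ideal, because averaging a non-zero positive element gives a positive scalar. So $T$ acts faithfully on every non-zero correspondence. For an irreducible string it follows that $m_n\ne0$, so $E_\sigma$ is full and is an equivariant Morita equivalence between $M_\sigma$ and $T_n$.

Under these equivalences $\iota_k^*$, for $k<n$, is given by the multiplicities of the irreducible constituents of $d_k\sigma$. The map $\iota_n^*$ is the product with $[x_n]\in KK^{\hG}(T_{n-1},T_n)$. Hence $(E^1,d^1)$ is the bar complex
\begin{equation}\label{bar}
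E^1_{n,*}=\bigoplus_{T_0,\dots,T_n}K_0(T_0)\otimes R(T_0,T_1)\otimes\dots\otimes R(T_{n-1},T_n)\otimes KK^{\hG}_*(T_n,B).
\end{equation}
An approximation induces an isomorphism on \eqref{bar}, and hence on $H_*$.

Next let $B=C\otimes T$ with $T\in\T$, so that $B_{\max}=B$. By Lemma \ref{qorbit}(2) the last factor of \eqref{bar} is $R(T_n,T)\otimes K_*(C)$. The complex has the augmentation
\[E^1_{0,*}\to K_0(T)\otimes K_*(C)=K_*(B),\qquad[m]\otimes[x]\otimes z\mapsto[mx]\otimes z .\]
The augmented complex is contractible: a contraction appends, up to sign, the identity correspondence of $T$. So the spectral sequence collapses, and $H_*(B)$ is the cokernel of $d^1\colon E^1_{1,*}\to E^1_{0,*}$. On the $0$-cell $(m)$ the projection $p_S$ is $v_mv_m^*$, which corresponds to $[m]\in K_0(T_0)$. Therefore $\A$ restricts to the augmentation on $E^1_{0,*}$, and $\A$ is bijective for this $B$.

The functor $H_*$ is homological, and it preserves countable direct sums by \eqref{bar} and Lemma \ref{qorbit}(1). The targets of $\A$ and $\A_r$ have the same properties. So the objects on which $\A$ and $\A_r$ are bijective form a localizing subcategory. It contains the generators of $\mathcal P$, and hence $P$. The last assertion follows from the naturality of $\A$ and $\A_r$.
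\end{proof}

It remains to take $B=C^*_r\Gamma$. The map $J\colon KK_*(A,\C)\to KK^{\hG}_*(A,C^*_r\Gamma)$ of section 2 is natural for equivariant homomorphisms and compatible with suspension. So it commutes with the boundary maps of \eqref{skeleta}. By Lemma \ref{qorbit}(3) and the five lemma it is bijective for every $A_S$, and we obtain
\[J\colon RK_*(\B\Gamma)\xrightarrow{\ \cong\ }H_*(C^*_r\Gamma).\]
If $C$ has trivial coaction, then $(C\otimes C^*_r\Gamma)_{\max}=C\otimes_{\max}C^*\Gamma$, naturally in $C$. By the universal property of $KK$-theory, $\tau_{C^*_r\Gamma}(x)_{\max}=\tau_{C^*\Gamma}(x)$ for $x\in KK_*(A_S,\C)$. Consequently
\[\A(J(x))=[p_S]\otimes\delta^*\tau_{C^*\Gamma}(x)=[\delta(p_S)]\otimes\tau_{C^*\Gamma}(x)=\MF(x),\]
and likewise for $\A_r$. Together with Proposition \ref{kasparov} this completes the proof of the theorem.\qed

\begin{Rmk}
We never used that $\T$ represents all finite-dimensional ergodic algebras. Taking $\T=\{\C\}$ for an arbitrary $\Gamma$ shows that the assembly map of \cite{Me}, which disregards torsion, is the index map on the nerve of $\Gamma$.
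\end{Rmk}

We end with an application which uses the explicit form of $\B\Gamma$. The groups $R(T,T')$ for $T,T'\in\T$ form a ring $R$ with several objects. The groups $K_0(T)$ and $K^0(T)=KK(T,\C)$ form a right module $K_0$ and a left module $K^0$ over it. For groups, a formula of the following type is provided by the equivariant Chern character \cite{Lu}.

\begin{Cor}
For every countable discrete quantum group $\Gamma$, the domain of the assembly map in degree $i$ is rationally isomorphic to
\[\bigoplus_{n\equiv i\bmod 2}\Tor^R_n(K_0,K^0)\otimes\Q .\]
If $\Gamma$ is torsion-free, then $R$ is the fusion ring of $\hG$, and both modules are $\Z$, with $R$ acting through the dimension.
\end{Cor}
\begin{proof}
By the theorem the domain is $RK_*(\B\Gamma)$. As in \eqref{bar}, the first page of its spectral sequence is the bar complex $C_n=\bigoplus_{\dim\sigma=n}K^0(M_\sigma)$, which computes $\Tor^R_*(K_0,K^0)$. We show that all higher differentials vanish rationally.

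Let $n\ge2$ and let $c\in C_n$ be a cycle supported in $S$. We must show that its boundary in $KK_{n-1}(A_{S^{n-1}},\C)$ is torsion. The algebra $A_{S^{n-1}}$ has finitely generated $K$-theory and satisfies the universal coefficient theorem. So it suffices to show that $\langle\partial y,c\rangle=0$ for all $y\in K_{n-1}(A_{S^{n-1}})$. Here the boundary $\partial y\in\bigoplus_\sigma K_0(M_\sigma)$ for \eqref{skeleta} is viewed as an $n$-cochain on $S$.

The face maps do not depend on $t$, and Bernstein approximation on a simplex commutes with restriction to faces. So the families which are smooth on every closed simplex are dense in $A_{S^{n-1}}$. They are also closed under holomorphic functional calculus. We may thus represent $y$ by a smooth idempotent matrix $e$ (minus a constant one) or a smooth invertible matrix $w$ over the unitization. Put $\omega=e(de)^{n-1}$ or $\omega=(w^{-1}dw)^{n-1}$ accordingly. Define a complex $(n-1)$-cochain by
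\[\beta(\rho,\pi)=\int_{\Delta^{n-1}}\Tr\pi(\omega_\rho)\]
for an $(n-1)$-cell $\rho$ and a representation $\pi$ of $M_\rho$.

Now let $\sigma$ be an $n$-cell and $\pi$ an irreducible representation of $M_\sigma$. By naturality of the boundary map, $\partial y(\sigma,\pi)$ is the top Chern number of the class which $y$ defines on the sphere $\partial\Delta^n$ through $\pi$. By Chern-Weil theory this is a constant depending only on $n$ times
\[\int_{\partial\Delta^n}\Tr\pi(\omega)=\sum_k(-1)^k\int_{\Delta^{n-1}}\Tr\pi(\iota_k\omega)=\beta\bigl(d^1(\sigma,\pi)\bigr).\]
The first equality holds because $\iota_k$ commutes with the exterior derivative. Hence $\partial y$ is a coboundary over $\C$ and vanishes on the cycle $c$.
\end{proof}

\end{document}
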